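# The links $L(3,2;4/d)$ are handle-slide trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao recently proved that the R-links $L(3,2;4/d)$ are stably handle-slide trivial. We give a short proof, uniform in $d$, which also shows that no stabilization is needed. One band sum in the fibre of the square knot turns a component into the closure of the 3-braid $(\sigma_1\sigma_2)^n(\sigma_2\sigma_1)^{-n}$, and this knot is trivial.

## 1. Introduction

An *R-link* is an $n$-component framed link in $S^3$ on which surgery gives $\#^n(S^1\times S^2)$. It is *handle-slide trivial* if handle slides convert it to a 0-framed unlink. It is *stably handle-slide trivial* if this holds after adding a split 0-framed unlink. The Generalized Property R Conjecture asserts that every R-link is handle-slide trivial.

Building on work of Gompf, Scharlemann and Thompson [GST] and of Scharlemann [S], Meier and Zupan [MZ1, MZ2] defined a family of potential counterexamples $L(3,2;c/d)$, with $c$ even and $\gcd(c,d)=1$. The following was known for $c=4$.

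- Romary and Zupan [RZ] showed that the associated group presentations are stably Andrews–Curtis trivial. They asked whether the links are handle-slide trivial, or stably so.
- Diao, Pan and Yan [DPY] verified stable triviality by computer for $1\le d\le 39$. They report that the range $d\le 23$ was obtained independently in the manuscript *Knots in the fiber*.
- Diao [D] proved stable triviality for all $d$. The proof treats the two odd classes modulo 4 separately. In each, a long sequence of pictured edge slides shows that two arcs form a tunnel system, and a theorem of Meier, Schirmer and Zupan [MSZ] on trisections then applies. Diao also reports unstabilized triviality for $d=5$, and experimental evidence for other small $d$.

We prove the following.

**Theorem.** *For every odd integer $d$, the link $L(3,2;4/d)$ is handle-slide trivial. In particular, it is stably handle-slide trivial.*

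The second sentence is the main theorem of [D]. The first is new, and answers the stronger form of the question in [RZ]. The proof uses no tunnels, trisections or induction, and treats all $d$ at once.

Apart from the construction of the links, we quote one result, a standard consequence of Gabai's work on Property R.

**Proposition** ([GST, Proposition 3.2]). *A two-component R-link with an unknotted component is handle-slide trivial.*

Our task is therefore to produce an unknotted component.

## 2. The links

We recall the construction from [S, MZ1, MZ2], as summarized in [RZ, §2.3].

Let $T$ be the fibre surface of a trefoil and $\overline T$ its mirror image. The square knot has fibre $F=T\natural\overline T\subset S^3$. Capping $F$ with an abstract disk gives a closed genus two surface $\widehat F$, which is the double of $T$.

The monodromy of $\widehat F$ has order six. The quotient by its square is a cyclic threefold cover
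$$\rho:\widehat F\to S$$
of a sphere with four branch points. Essential curves $\lambda_{a/b}$ in the complement of the branch points are indexed by slopes. Each has two branch points on either side, and $\lambda_{a/b}$ meets $\lambda_{0/1}$ minimally in $2|a|$ points.

The construction has the following properties.

**(A)** For $c$ even, $\rho^{-1}(\lambda_{(c/2)/d})$ consists of three curves. They cut $\widehat F$ into two pairs of pants, each bounded by all three. Two of these curves, pushed off the capping disk and framed by $F$, form the R-link $L(3,2;c/d)$.

**(B)** Draw $T$ as two disks joined by three half-twisted bands. The three components $c_0,c_1,c_2$ of $\rho^{-1}(\lambda_{0/1})$ are the doubles of the cocores of these bands.

Thus $L(3,2;4/d)$ lies over $\lambda_{2/d}$. This is the indexing of the links used in [MZ2, RZ, D], in which the link $L_n$ of [GST] corresponds to $c/d=2n/(2n+1)$.

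A *cut system* is a pair of disjoint simple closed curves in $\widehat F$ with connected complement. After it is pushed off the capping disk, it is a link in $S^3$, which we always frame by $F$. The following standard fact lets us work in $\widehat F$.

**Lemma 1.** *Cut systems in $F$ that are isotopic in $\widehat F$ are handle-slide equivalent in $S^3$.*

*Proof.* It suffices to consider pushing one curve $\alpha$ across the capping disk to a curve $\alpha'$, while the other curve $\gamma$ stays fixed. Then $\alpha$ and $\alpha'$ cobound an annulus that contains the disk and misses $\gamma$. Remove this annulus and cut along $\gamma$. What remains is a four-holed sphere in $F$, bounded by $\alpha$, $\alpha'$ and two copies of $\gamma$. So two slides over $\gamma$ take $\alpha$ to $\alpha'$. ∎

Consequently, replacing one curve of a cut system by a band sum of the two in $\widehat F$ preserves the handle-slide class. In particular, it does not matter which two curves are chosen in (A).

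## 3. One band sum

**Lemma 2.** *The link $L(3,2;4/d)$ is handle-slide equivalent to a cut system containing a curve $\beta$ that misses $c_0$ and crosses $c_1\cup c_2$ in the cyclic order*
$$c_1,\ c_2,\ c_1,\ c_2,\ c_1,\ c_2. \tag{$*$}$$

*Proof.* Read indices modulo 3. One generator of the deck group of $\rho$ takes each $c_j$ to $c_{j+1}$.

Put $\lambda=\lambda_{2/d}$ in minimal position with $\lambda_{0/1}$, and orient it. It is cut into four arcs, which lie alternately on the two sides of $\lambda_{0/1}$. Each arc separates the two branch points on its side. Closing it up along $\lambda_{0/1}$ gives a loop around one branch point, and such a loop has no closed lift. Hence the lifts of the arc run from $c_j$ to $c_{j+\varepsilon}$, where the sign $\varepsilon=\pm1$ depends only on the arc.

The two arcs on a given side of $\lambda_{0/1}$ are parallel. They are oppositely oriented, because $\lambda$ separates the sphere. So their signs are opposite. The four signs along $\lambda$ therefore have the form $\varepsilon,\eta,-\varepsilon,-\eta$, which is a cyclic permutation of $+,+,-,-$.

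It follows that two of the three lifts of $\lambda$ cross the curves $c_j$ in the cyclic orders
$$V_1:\ c_0,c_1,c_2,c_1,\qquad\qquad V_2:\ c_0,c_2,c_1,c_2 .$$
Each meets $c_0$ exactly once. Let $\beta$ be their band sum along an arc of $c_0$ joining these two points. The band sum removes both crossings with $c_0$ and concatenates the words $c_1c_2c_1$ and $c_2c_1c_2$. So $V_1\cup\beta$ is the required cut system. ∎

The integer $d$ plays no further role.

## 4. The complement of $c_0$

The fibre of a trefoil is unique up to isotopy, so we may draw $T$ as we like, provided that we draw $\overline T$ as its mirror image. We use the plumbing of two Hopf bands of the same sign.

Take the rectangle $[-3,3]\times[0,1]$ in the plane of the page. Attach two arched bands to its top edge, the first from $x=-2$ to $x=1$ and the second from $x=-1$ to $x=2$. Give each band one full right-handed twist, and let the first cross once over the second. This crossing is positive when both bands run from left to right. The resulting surface is $T$. Its union with its reflection in the plane $y=0$ is $F$, shown on the left below.

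```
           F                                Σ

   .--[+1]-----.                    .-----------.
   |           |                    |           |
   |   .------ | --[+1]--.          |   .---------------.
   |   |       |         |          |   |       |       |
 ##########:################      #########   #############
 ##########:################      #########   #############
   |   |       |         |          |   |       |       |
   |   '------ | --[-1]--' c2       |   '---------------' c2
   |           |                    |           |
c1 '--[-1]-----'                 c1 '-----------'
```

*Lines are bands, boxes are full twists, and the dotted segment is the midline $x=0$. On the left, $c_1$ passes over $c_2$ at both crossings. On the right, $c_2$ passes over $c_1$ at both.*

Let $a_1,a_2\subset T$ be the cores of the two bands, extended down to $y=0$, and let $a_0=\{0\}\times[0,1]$. We check that these are the three cocores in (B).

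An essential arc in a punctured torus is determined up to isotopy by the homology class, up to sign, of the core of its complementary annulus. For each cocore in (B) that annulus is a Hopf band, so the class has self-linking $\pm1$. Let $m_i\in H_1(T)$ run once over our $i$th band, from left to right. The class $rm_1+sm_2$ has self-linking $r^2+rs+s^2$. This equals $\pm1$ only for $\pm m_1$, $\pm m_2$ and $\pm(m_1-m_2)$. These are the classes complementary to $a_1$, $a_2$ and $a_0$, as required.

We may therefore take $c_j$ to be the double of $a_j$. The curves $c_1$ and $c_2$ lie in $F$. The curve $c_0$ consists of the midline $\{0\}\times[-1,1]$ and an arc across the capping disk.

Let $\Sigma$ be $F$ with a narrow strip around the midline removed. Then $\widehat F\setminus\Sigma$ is an annulus with core $c_0$. Let $\mu$ be the core of the Hopf band $T\cap\Sigma$. It is an unknot with surface framing $+1$, and it crosses each of $c_1$ and $c_2$ once.

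**Lemma 3.** *The curves $c_1,c_2$ bound disjoint disks $D_1,D_2\subset S^3$ whose interiors miss $\Sigma$. The two disks meet $\Sigma$ from opposite sides.*

*Proof.* The surface $\Sigma$ consists of a left and a right rectangle, joined by an upper pair of bands and a lower pair. Turn the right rectangle once about its vertical axis, in the direction that puts a full left-handed twist in the upper pair.

Such a twist consists of a full left-handed twist in each band and two negative crossings between the bands. So it untwists both upper bands and reverses their crossing. The motion commutes with the reflection, so it does the same to the lower pair.

The result is the right-hand picture. Here $\Sigma$ lies flat in the page except at two crossings, and $c_2$ passes over $c_1$ at both. Thus $c_2$ bounds a disk in front of the diagram, and $c_1$ bounds a disk behind it. ∎

## 5. A closed 3-braid

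**Lemma 4.** *A simple closed curve $\beta\subset\Sigma$ with crossing sequence $(*)$ and surface framing $0$ is unknotted.*

*Proof.* Thicken $D_i$ to a solid cylinder $D_i\times I$ meeting $\Sigma$ in an annulus $A_i=c_i\times I$. The rest of $\Sigma$ consists of two pairs of pants. Each contains three arcs of $\beta$ and one arc of $\mu$, all joining $A_1$ to $A_2$.

In a pair of pants, disjoint arcs joining two given boundary circles are parallel, and such an arc is unique up to an isotopy that may slide its endpoints. After an isotopy in $\Sigma$, we may therefore assume that, outside $A_1\cup A_2$, the curve $\beta$ consists of three parallel strands on a narrow ribbon along $\mu$. Inside $A_i$, the three strands run from one end of the cylinder to the other, winding around it by some whole number of thirds of a turn.

The ribbon and the two solid cylinders thicken to a solid torus with core $\mu$. This solid torus is unknotted, and $\beta$ is a closed 3-braid in it. We read off the braid and the surface framing.

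- The ribbon has framing $+1$. It contributes the central full twist
$$\Delta^2=(\sigma_1\sigma_2)^3=(\sigma_2\sigma_1)^3$$
to the braid, and $3^2=9$ to the framing.
- In a right-handed third of a turn, an outer strand travels around the cylinder to the other edge of the ribbon. It passes over the other two strands if the cylinder is in front of the ribbon, and under them if it is behind. The braid is $\sigma_1\sigma_2$ for one cylinder and $\sigma_2\sigma_1$ for the other.
- Each such third of a turn adds $3$ to the framing: two positive crossings, and one full right-handed twist in the framing of the travelling strand. (This is the usual count giving framing $3k$ for the $(3,k)$ torus knot on its torus.)

So, for some integers $k$ and $l$, the curve $\beta$ is the closure of $\Delta^2(\sigma_1\sigma_2)^k(\sigma_2\sigma_1)^l$ and has surface framing $9+3k+3l$. Put $n=k+3$. Since the framing is zero, $l=-n$, and $\beta$ is the closure of
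$$b_n=(\sigma_1\sigma_2)^n(\sigma_2\sigma_1)^{-n}.$$

Because $(\sigma_1\sigma_2)^3=(\sigma_2\sigma_1)^3$, the braid $b_n$ depends only on $n$ modulo 3. The closure of $b_0$ has three components, whereas $\beta$ is connected. So $n\equiv\pm1 \pmod 3$. The braid relation gives
$$b_1=\sigma_1\sigma_2\sigma_1^{-1}\sigma_2^{-1}=\sigma_2^{-1}\sigma_1,
\qquad
b_{-1}=\sigma_2^{-1}\sigma_1^{-1}\sigma_2\sigma_1=\sigma_1\sigma_2^{-1}.$$
Both close to the unknot. ∎

## 6. Proof of the theorem

By Lemma 2, $L(3,2;4/d)$ is handle-slide equivalent to a cut system $V_1\cup\beta$, where $\beta$ misses $c_0$ and has crossing sequence $(*)$. Since $\widehat F\setminus\Sigma$ is an annular neighbourhood of $c_0$, Lemma 1 lets us assume that $\beta\subset\Sigma$ and $V_1\subset F$.

Handle slides preserve the result of surgery, so $V_1\cup\beta$, with its surface framing, is an R-link. Its linking matrix presents $H_1(\#^2(S^1\times S^2))=\mathbb Z^2$ and hence vanishes. In particular, $\beta$ has surface framing $0$.

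By Lemma 4, $\beta$ is unknotted. By the Proposition, $V_1\cup\beta$ is handle-slide trivial, and therefore so is $L(3,2;4/d)$. ∎
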